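\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionB}{Assumption B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fractional operators with scaling-critical potentials]{Uniform resolvent and Strichartz estimates for fractional operators of every order with scaling-critical potentials}
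\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$, $0<\sigma<n/2$, and let $H=(-\Delta)^\sigma+V$ be coercive, with $|V|\lesssim|x|^{-2\sigma}$. When $\sigma\le1/2$, assume also scale-invariant H\"older regularity of some order $\nu>2-4\sigma$. We prove that uniform resolvent estimates of Kato--Yajima type and Strichartz estimates, including the double endpoint, hold if and only if no limit of dilates of $H$ has a positive eigenvalue. A single one-sided virial inequality is sufficient for this. For these potentials, the result removes from the theorems of Mizutani and Yao the commutator assumptions, the restriction $\sigma>1/2$, and the exclusion of the endpoint for $\sigma<1$. The threshold $2-4\sigma$ is optimal: Strichartz estimates can fail for every smaller $\nu$ if $\sigma<1/2$, and under the bound $|V|\lesssim|x|^{-1}$ alone if $\sigma=1/2$ and $n\ge3$.
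\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and problems}
Let $n\ge2$ and $0<\sigma<n/2$. This paper concerns the operators
\[
H=H_0+V(x),\qquad H_0=(-\Delta)^\sigma,
\]
on $L^2(\R^n)$, where $V$ is real and scaling-critical, that is, $|V|\lesssim|x|^{-2\sigma}$. The basic examples are $V=\Phi(x/|x|)|x|^{-2\sigma}$ with $\inf\Phi>-C_{\sigma,n}$. Here $C_{\alpha,n}>0$ is the best constant in Hardy's inequality \cite{Her}:
\begin{equation}\label{Hardy}
C_{\alpha,n}\||x|^{-\alpha}u\|_{L^2}^2\le\||D|^\alpha u\|_{L^2}^2,\qquad 0<\alpha<n/2.
\end{equation}
We consider two families of global estimates.
\begin{itemize}
\item \emph{Uniform resolvent estimates} of Kato--Yajima type \cite{KY}: for $\sigma-n/2<\gamma<\sigma-1/2$,
\begin{equation}\label{KY}
\sup_{z\in\C\setminus[0,\infty)}\||x|^{-\sigma+\gamma}|D|^\gamma(H-z)^{-1}|D|^\gamma|x|^{-\sigma+\gamma}\|_{L^2\to L^2}<\infty.
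\end{equation}
By Kato's theorem \cite{Kat}, \eqref{KY} implies the smoothing estimate
\[
\||x|^{-\sigma+\gamma}|D|^\gamma e^{-itH}\psi_0\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}.
\]
\item \emph{Strichartz estimates} for the solution of $(i\partial_t-H)\psi=F$, $\psi(0)=\psi_0$:
\begin{equation}\label{Str}
\||D|^{s(p,q)}\psi\|_{L^p_tL^q_x}\lesssim\|\psi_0\|_{L^2}+\||D|^{-s(\tilde p,\tilde q)}F\|_{L^{\tilde p'}_tL^{\tilde q'}_x}.
\end{equation}
Here $s(p,q)=2\sigma/p-n(1/2-1/q)$, and both pairs are \emph{admissible}:
\[
2\le p\le\infty,\quad 2\le q<\infty,\quad \frac1p=\frac d2\Big(\frac12-\frac1q\Big),\qquad
d=\begin{cases}n,&\sigma\ne1/2,\\ n-1,&\sigma=1/2.\end{cases}
\]
For $\sigma\neq1/2$ one has $s(p,q)=2(\sigma-1)/p$.
\end{itemize}

For $\sigma=1$ these estimates go back to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. See \cite{BM} for the double endpoint and \cite{Miz} for results without repulsiveness.

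For general $\sigma$, Mizutani and Yao \cite[Theorem 1.3]{MY} proved \eqref{KY} by Mourre's method under their \emph{Assumption A}. It requires that $(x\cdot\nabla)^\ell V$ be $H_0$-form bounded for $\ell=0,1,2$ and that, with $A$ the generator of dilations,
\[
H\gtrsim H_0,\qquad [H,iA]=2\sigma H_0-x\cdot\nabla V\gtrsim H_0,\qquad \pm[[H,iA],iA]\lesssim[H,iA].
\]
For scaling-critical $V$ they deduced \eqref{Str} for all pairs if $\sigma>1$, and for $p,\tilde p>2$ if $1/2<\sigma\le1$. In the latter range they obtained the endpoint under radial symmetry \cite[Theorems 1.8 and 1.9]{MY}.

The range $\sigma\le1/2$ was left open in \cite[Remarks 1.14 and 1.16]{MY}. There the potential is long-range, and the usual wave operators for the Hardy potential do not exist \cite{IM}. Recently Xiong, Yao and Zhang \cite{XYZ} proved Strichartz estimates for $|D|+a|x|^{-1}$ on $\R^3$ by means of an explicit intertwining operator. Cacciafesta, Danesi, Xiong and Zhang \cite{CDXZ} treated the massless Dirac--Coulomb operator. Both works use the exact form of the potential and separation of variables.

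We address three questions for general scaling-critical potentials. What is the exact condition for \eqref{KY}? Does \eqref{Str} hold for every $\sigma$ and every admissible pair? How much regularity of $V$ is needed?

\subsection{Notations}
We write $\|\cdot\|$ for the $L^2$ norm, $\jb{x}=(1+|x|^2)^{1/2}$, $x=(x_1,x')$, and $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$. The Sobolev space is denoted by $\cH^\sigma$. Since $\sigma<n/2$, $C_0^\infty(\R^n\setminus\{0\})$ is dense in it. We fix a radial $\rho\in C_0^\infty(\{|x|<2\})$ with $0\le\rho\le1$ and $\rho=1$ on $\{|x|\le1\}$. The notation $O(\tau^{-\infty})$ means $O(\tau^{-N})$ for every $N$.

A weight $w>0$ is \emph{temperate} if $w(x)\le C\jb{x-y}^Nw(y)$ for some $C,N$. If an operator $K$ has kernel $O(\jb{x-y}^{-\infty})$, as does $\chi(D)$ for $\chi\in C_0^\infty$, then Young's inequality gives
\begin{equation}\label{temp}
\|wKf\|_{L^{r_2}}\lesssim\|wf\|_{L^{r_1}},\qquad1\le r_1\le r_2\le\infty,
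\end{equation}
with a constant depending on $w$ only through $C$ and $N$.

\subsection{Main results}
Put $V_\lambda(x)=\lambda^{2\sigma}V(\lambda x)$ for $\lambda>0$.

\begin{assumptionB}
$V$ is real, and there are $M\ge1$ and $0<\delta\le1$ such that:
\begin{itemize}
\item[(B1)] $|V(x)|\le M|x|^{-2\sigma}$;
\item[(B2)] $\||D|^\sigma u\|^2+\int V|u|^2dx\ge\delta\||D|^\sigma u\|^2$ for $u\in\cH^\sigma$;
\item[(B3)] if $\sigma\le1/2$, then $\sup_{\lambda>0}\|V_\lambda\|_{C^\nu(\{1/4<|x|<4\})}\le M$ for some $\nu>2-4\sigma$.
\end{itemize}
\end{assumptionB}

We may assume $\nu<2$ and $\nu\ne1$. The form in (B2) is closed on $\cH^\sigma$ and defines $H=H_V$. Note that $H_{V_\lambda}$ is unitarily equivalent to $\lambda^{2\sigma}H_V$.

Let $\Omega(V)$ be the closure of $\{V_\lambda\}_{\lambda>0}$ in $\mathcal D'(\R^n\setminus\{0\})$. Equivalently, take the weak-$*$ closure of $\{|x|^{2\sigma}V_\lambda\}$ in $L^\infty$. The set $\Omega(V)$ is sequentially compact and dilation invariant, and its elements satisfy Assumption B with the same constants.

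\begin{theorem}\label{main}
Let $n\ge2$, $0<\sigma<n/2$, and let $V$ satisfy Assumption B. The following are equivalent.
\begin{itemize}
\item[(a)] No operator $H_{\widetilde V}$ with $\widetilde V\in\Omega(V)$ has a positive eigenvalue.
\item[(b)] \eqref{KY} holds for some $\gamma\in(\sigma-n/2,\sigma-1/2)$.
\item[(c)] \eqref{Str} holds with $F=0$ for some admissible pair with $p<\infty$.
\end{itemize}
If they hold, then \eqref{KY} holds for all $\gamma\in(\sigma-n/2,\sigma-1/2)$, and \eqref{Str} holds for all admissible $(p,q)$ and $(\tilde p,\tilde q)$, including $p=\tilde p=2$ when $d\ge3$. Moreover, the limiting case $\gamma=\sigma-1/2$ holds in the form
\begin{equation}\label{KYend}
\sup_{R,R'>0}\ \sup_{z\in\C\setminus[0,\infty)}\|G_R(H-z)^{-1}G_{R'}^*\|_{L^2\to L^2}<\infty,\qquad G_R=R^{-1/2}\one_{|x|<R}|D|^{\sigma-1/2}.
\end{equation}
\end{theorem}

In particular, one inequality from Assumption A is enough.

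\begin{corollary}\label{virial}
Let $V$ be real and satisfy {\rm(B1)} and {\rm(B3)}. Suppose that $2\sigma H_0-x\cdot\nabla V\ge cH_0$ on $C_0^\infty(\R^n\setminus\{0\})$ for some $c>0$, the derivative being taken in the sense of distributions. Then {\rm(B2)} and {\rm(a)} hold, and hence so do \eqref{KY}, \eqref{Str} and \eqref{KYend}.
\end{corollary}

\begin{example}
Let $V=\Phi(x/|x|)|x|^{-2\sigma}$ with $\Phi\in L^\infty(\mathbb S^{n-1})$ and $\inf\Phi>-C_{\sigma,n}$. If $\sigma\le1/2$, let $\Phi\in C^\nu$ for some $\nu>2-4\sigma$. Since $-x\cdot\nabla V=2\sigma V$, Corollary \ref{virial} applies. This includes $a|x|^{-2\sigma}$ for all $0<\sigma<n/2$ and $a>-C_{\sigma,n}$.
\end{example}

The exponent in (B3) cannot be lowered.

\begin{theorem}\label{sharp}
Let $(p,q)$ be admissible with $p<\infty$.
\begin{itemize}
\item[(1)] Let $n\ge2$, $0<\sigma<1/2$, $0<\nu<2-4\sigma$ and $a>0$. Then \eqref{Str} with $F=0$ fails for $V=a|x'|^\nu|x|^{-2\sigma-\nu}$.
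\item[(2)] Let $n\ge3$ and $\sigma=1/2$. There is $V\in C^\infty(\R^n)$ with $|x|V\in L^\infty$, satisfying Assumption A, for which \eqref{Str} with $F=0$ fails.
\end{itemize}
\end{theorem}

The potential in (1) also satisfies Assumption A, and its angular part is H\"older continuous of order $\nu$. Thus, for $n\ge3$, Assumption A together with $|x|^{2\sigma}V\in L^\infty$ implies the Strichartz estimates \emph{if and only if} $\sigma>1/2$.

\subsection{Further comments}

\begin{remark}[Condition (a)]
It is not automatic, even for $0\le V\in C_0^\infty$ (compare \cite{FSWY}). Let $\sigma=2$, $n\ge5$, and let $g=\exp(-(1-|x|^2/R^2)^{-1})$ for $|x|<R$ and $g=0$ elsewhere. For large $R$ we have $(1+\Delta)g\ge0$. Then $u=(1-\Delta)^{-1}g>0$ and $V=u^{-1}(1+\Delta)g$ satisfy $(\Delta^2+V)u=u$.
\end{remark}

\begin{remark}[Related estimates]
In \cite{MY} the commutator conditions enter the proofs of the uniform Sobolev estimates for $z\notin[0,\infty)$, and of the spherically averaged Strichartz estimates, only through the case $\gamma=0$ of \eqref{KY}. Those proofs therefore apply under Assumption B and (a). In \cite{XYZ} the derivatives are placed on the data, which restricts $q$ for attractive couplings. In the normalization \eqref{Str}, which is that of \cite{MY}, no such restriction occurs.
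\end{remark}

\begin{remark}[What is not proved]
Two borderline cases remain undecided: $\nu=2-4\sigma$ for $\sigma<1/2$, and Theorem \ref{sharp}(2) for $n=2$. We do not treat the critical coupling $\delta=0$. Nor do we treat potentials violating (B1), some of which are allowed in \cite[Theorems 1.3 and 1.8]{MY}.
\end{remark}

\subsection{Outline of the paper}
By scaling, it suffices to work at energy one, uniformly over $\Omega(V)$.

\emph{Section \ref{s2}} proves the resolvent estimates. Following H\"ormander \cite[Chapter 30]{Hor}, we extract from $V$ a smooth long-range part $W$. Near each frequency we compare $H$ with a model $P(D)+W$ whose waves all move in the direction of increasing $x_1$. A commutator with a function of $x_1$ gives an estimate in the spaces of Agmon and H\"ormander \cite{AH}, up to a compact error. We remove the error by a contradiction argument in the tradition of \cite{Ag}, letting the potential vary in $\Omega(V)$.

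\emph{Section \ref{s3}} proves the Strichartz estimates. The model may have conjugate points, but not within either half-space $\{\pm x_1>0\}$. Between the half-spaces, either the retarded or the advanced propagator is negligible. Dichotomies of this kind are used in \cite{IK,HZ}. The passage from local smoothing to Strichartz estimates follows the scheme of \cite{MMT}. As in \cite{CDXZ}, the energies are summed by a square function in time.

\emph{Section \ref{s4}} proves the half-space dispersive estimate. We use the Hamilton--Jacobi equation in momentum space, as in \cite{Hor,DG}. The amplitude is estimated first in weighted $L^2$ and then in $L^\infty$, in the spirit of \cite{HN}.

\emph{Section \ref{s5}} proves Theorem \ref{sharp}. Part (1) uses a waveguide, as in Goldberg, Vega and Visciglia \cite{GVV}. Part (2) uses the construction of von Neumann and Wigner \cite{vNW} in self-similar variables.

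\emph{Appendix \ref{sA}} proves Corollary \ref{virial} by a variant of Weidmann's proof of the virial theorem \cite{Wei}.

\section{Uniform resolvent and Kato smoothing estimates}\label{s2}

Until (a) is invoked, all constants are uniform over the potentials satisfying Assumption B with given $M,\delta,\nu$.

\subsection{The long-range part and the model operators}
Fix $0<\mu<1/4$ and $\theta=(1+\mu)/2$, with $\mu$ so small that
\[
1+\mu\le2\sigma\quad\text{if }\sigma>\tfrac12,\qquad\quad \mu\le\sigma\ \text{ and }\ 2\sigma+\nu(1-\theta)\ge1+\mu\quad\text{if }\sigma\le\tfrac12.
\]
This is possible because $\nu>2-4\sigma$. Put $\mu_0=\mu$, $\mu_1=2\theta$, and $\mu_k=1+k\theta$ for $k\ge2$.

\begin{lemma}\label{dec}
For each $J\ge1$ one can write $V=\rho V+V^S+W$ with $|V^S|\le C_J\jb x^{-1-\mu}$ and $W=\sum_{j\ge J}W_j$. The $W_j$ are real, $\widehat{W_j}$ is supported in $\{|\eta|\le2^{-\theta j}\}$, and for all $\alpha,N$,
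\begin{equation}\label{Wj}
|\partial^\alpha W_j|\le C_{\alpha,N}2^{-(\mu+\mu_{|\alpha|})j}\jb{2^{-j}x}^{-N},\qquad |W_j(x)|\le C_N|x|^{-N}\ \text{ if }|x|\ge2^{j+2}.
\end{equation}
In particular $\|W\|_{L^\infty}\lesssim2^{-\mu J}$ and $|\nabla W|\lesssim\jb x^{-1-\mu}$.
\end{lemma}

\begin{proof}
If $\sigma>1/2$, take $W_j=0$. Otherwise let $V^{(j)}=(\rho(2^{-j}x)-\rho(2^{1-j}x))V$ and $W_j=\rho(2^{\theta j+1}D)V^{(j)}$. The functions $2^{2\sigma j}V^{(j)}(2^j\cdot)$ are bounded in $C^\nu$ and supported in $\{|x|\le2\}$. In the rescaled variable we are mollifying at frequency $2^{(1-\theta)j}$, with a Schwartz kernel whose moments of positive order vanish. Hence
\begin{align*}
|V^{(j)}-W_j|&\lesssim2^{-(2\sigma+\nu(1-\theta))j}\jb{2^{-j}x}^{-N},\\
|\partial^\alpha W_j|&\lesssim2^{-(2\sigma+|\alpha|-(1-\theta)(|\alpha|-\nu)_+)j}\jb{2^{-j}x}^{-N}.
\end{align*}
The first bound sums to $O(\jb x^{-1-\mu})$. In the second, the coefficient of $-j$ is at least $2\mu+|\alpha|$ if $|\alpha|<\nu$, and at least $1+\mu+\theta|\alpha|$ otherwise. In each case it is at least $\mu+\mu_{|\alpha|}$. If $|x|\ge2^{j+2}$, the distance from $x$ to the support of $V^{(j)}$ is at least $|x|/2$, while the kernel has width $2^{\theta j}\le|x|^\theta$. This gives the last bound in \eqref{Wj}.
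\end{proof}

Let $\mathcal A=\{1/8\le|\xi|^{2\sigma}\le8/\delta\}$. Given $\xi_0\in\mathcal A$, rotate the coordinates so that $\xi_0=|\xi_0|e_1$. Let $P^{\rm lin}$ be the first-order Taylor polynomial of $|\xi|^{2\sigma}$ at $\xi_0$, and set
\[
P(\xi)=P^{\rm lin}(\xi)+\rho((\xi-\xi_0)/r)\big(|\xi|^{2\sigma}-P^{\rm lin}(\xi)\big),\qquad h=P(D)+W.
\]
Then $P=|\xi|^{2\sigma}$ on the ball $B(\xi_0,r)$. Its Hessian at $\xi_0$ is $2\sigma|\xi_0|^{2\sigma-2}\operatorname{diag}(2\sigma-1,1,\dots,1)$. The block $\Lambda$ of this matrix corresponding to the last $d$ variables, which we call $\xi''$, is therefore invertible. We fix $r$ and $c_0\in(0,1]$ so small that the balls $B(\xi_0,3r)$ avoid the origin and
\begin{equation}\label{P}
\partial_1P\ge2c_0\ \text{ on }\R^n,\qquad |\Lambda^{-1}\nabla_{\xi''}^2P-I|\le1/4\ \text{ on }B(\xi_0,r).
\end{equation}
Next we fix $J$ so large that $2^{-\theta J}<r/4$, that $\|W\|_{L^\infty}\le1/16$, and that $\ep_0=2^{-\mu J}$ is as small as Section \ref{s4} requires.

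Take a finite smooth partition of unity $1=\chi_-+\sum_\ell\chi_\ell+\chi_+$. Here $\chi_-$ is supported in $\{|\xi|^{2\sigma}<1/8\}$, $\chi_+$ in $\{|\xi|^{2\sigma}>8/\delta\}$, and $\chi_\ell$ in $B(\xi_\ell,r/2)$ with $\xi_\ell\in\mathcal A$. When working with $\chi_\ell$, we use the coordinates and the model $h$ attached to $\xi_\ell$. Let $\Pi$ be a Fourier multiplier with a real radial symbol in $C_0^\infty(\R^n\setminus\{0\})$, equal to $1$ on all the balls $B(\xi_\ell,r)$.

For $\chi\in C_0^\infty(\R^n)$ define
\[
T_\chi=\chi(D)V-W\chi(D),\qquad \cN(u)=\int_{|x|<2}|x|^{-2\sigma}|u|\,dx.
\]

\begin{lemma}\label{short}
Let $w$ be temperate with $w(0)=1$, let $0<\ep<1$, and let $u\in\cH^\sigma$. Then
\begin{align}
\|\jb x^{1+\mu}wT_\chi u\|&\lesssim\|wu\|+\cN(u),\label{T}\\
\cN(u)&\lesssim\ep^{n/2-\sigma}\big(\|wu\|+\|(1-\Pi)u\|_{\cH^\sigma}\big)+C_\ep\|u\|_{L^2(|x|<2)}.\label{N}
\end{align}
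\end{lemma}

\begin{proof}
We have $T_\chi=\chi(D)\rho V+\chi(D)V^S+[\chi(D),W]$. The first term applied to $u$ is $O(\jb x^{-\infty})\cN(u)$. The other two have kernels $\jb x^{-1-\mu}O(\jb{x-y}^{-\infty})$. Thus \eqref{T} follows from \eqref{temp}.

For \eqref{N}, split the integral at $|x|=\ep$ and use the Cauchy--Schwarz inequality. It remains to bound $\||x|^{-\sigma}u\|_{L^2(|x|<1)}$. For this, apply \eqref{Hardy} to $(1-\Pi)u$, and \eqref{temp} with $r_2=\infty$ to $\Pi u$.
\end{proof}

\begin{lemma}\label{comm}
Given $N$, the following holds for all sufficiently large $R$. Suppose $m>0$ on $\R$ satisfies $m(y)\le(1+|y-y'|/R)^Nm(y')$ for all $y,y'$, and $\phi$ is real with $\phi'=m^2$. Then
\[
\langle i[h,\phi(x_1)]v,v\rangle\ge c_0\|m(x_1)v\|^2
\]
for Schwartz functions $v$, and for $v\in\cH^1$ if $\phi$ is bounded.
\end{lemma}

\begin{proof}
The potential $W$ commutes with $\phi$, and $i[P^{\rm lin}(D),\phi]=m\,\partial_1P^{\rm lin}\,m$. Let $k(x-y)$ be the kernel of $(P-P^{\rm lin})(D)$, so that $k$ is a Schwartz function. The kernel of $i[h,\phi]-m\,\partial_1P(D)\,m$ is
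\[
-ik(x-y)\int_{y_1}^{x_1}\big(m(y')^2-m(x_1)m(y_1)\big)dy'=R^{-1}m(x_1)m(y_1)\,O(\jb{x-y}^{-\infty}).
\]
The lemma follows from Young's inequality and \eqref{P}.
\end{proof}

\subsection{The estimate at unit energy}
Let $w_R(x)=(1+|x|/R)^{-1/2-\mu/4}$. These weights are temperate uniformly in $R\ge1$. On $\cH^\sigma$ we use the norms
\[
\|u\|_X=\sup_{R\ge1}R^{-1/2}\|w_Ru\|+\|(1-\Pi)u\|_{\cH^\sigma},\qquad
\|u\|_Z^2=\|\jb x^{-\theta}u\|^2+\|(1-\Pi)u\|_{\cH^\sigma}^2,
\]
and on $\cH^{-\sigma}$ the dual norms, which may be infinite. We have
\[
\|u\|_Z\lesssim\|u\|_X\lesssim\|u\|_{\cH^\sigma},\qquad \|f\|_{\cH^{-\sigma}}\lesssim\|f\|_{X^*}\lesssim\|f\|_{Z^*}.
\]

\begin{proposition}\label{LAP}
If {\rm(a)} holds, then $\|(H_{\widetilde V}-z)^{-1}f\|_X\lesssim\|f\|_{X^*}$, uniformly for $\widetilde V\in\Omega(V)$ and non-real $z$ with $|z|\ge1/2$ and $\Re z\le4$.
\end{proposition}

Let us first see how this gives the resolvent estimates.

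\begin{proof}[Proof of \eqref{KY} and \eqref{KYend} under {\rm(a)}]
By scaling and continuity it suffices to treat non-real $z$ with $|z|=1$, uniformly over $\Omega(V)$. By Proposition \ref{LAP} and duality, we only need $\|Gu\|\lesssim\|u\|_X$ for $G=|x|^{-\sigma+\gamma}|D|^\gamma$ and, uniformly in $R$, for $G=G_R$.

For $(1-\Pi)u$ this is \eqref{Hardy}, with $\alpha=\sigma-\gamma$ or $\alpha=1/2$. For $\Pi u$, let $v=|D|^\gamma\Pi u$, where $\gamma=\sigma-1/2$ in the second case. By \eqref{temp},
\[
\|v\|_{L^\infty(|x|<1)}+\sup_{R\ge1}R^{-1/2}\|v\|_{L^2(|x|<R)}\lesssim\|u\|_X.
\]
This gives the bound for $G_R$. It also gives the other bound, since $1/2<\sigma-\gamma<n/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LAP}]
Outside the rectangle $\{1/4\le\Re z\le4,\ |\Im z|\le1\}$ we have $|\lambda-z|\gtrsim1+\lambda$ for $\lambda\ge0$. There the resolvent is uniformly bounded from $\cH^{-\sigma}$ to $\cH^\sigma$. So let $1/4\le\Re z\le4$, $u\in\cH^\sigma$ and $f=(H-z)u$. Steps 1--3 do not use (a).

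\emph{Step 1: low and high frequencies.} We claim that
\begin{equation}\label{ell}
\|\chi_\pm(D)u\|_{\cH^\sigma}\lesssim\|f\|_{\cH^{-\sigma}}+\|\jb x^{-1-\mu}u\|+\cN(u).
\end{equation}
The function $v=\chi_-(D)u$ solves $(H_0+W-z)v=\chi_-(D)f-T_{\chi_-}u$, and
\[
\Re\langle(H_0+W-z)v,v\rangle\le-\|v\|^2/16.
\]
So \eqref{T} gives the claim for $\chi_-$. Next let $\chi=1-\chi_+$. The function $v=\chi_+(D)u$ solves
\[
(H-z)v=\chi_+(D)f+T_\chi u-(\rho V+V^S)\chi(D)u.
\]
By (B2), $\Re\langle(H-z)v,v\rangle\ge(\delta/2)\||D|^\sigma v\|^2\gtrsim\|v\|_{\cH^\sigma}^2$. By \eqref{Hardy} and \eqref{temp}, the last term in the equation has $\cH^{-\sigma}$ norm $\lesssim\|\jb x^{-1-\mu}u\|$. This proves \eqref{ell}.

\emph{Step 2: intermediate frequencies.} The function $v=\chi_\ell(D)u$ solves
\begin{equation}\label{sector}
(h-z)v=\chi_\ell(D)f-T_{\chi_\ell}u.
\end{equation}
Apply Lemma \ref{comm} with $m(y)=(1+|y|/R)^{-1/2-\mu/4}$ and $\phi(0)=0$, for $R\ge R_0$. Then $|\phi(x_1)|\lesssim\min(|x|,R)$ and $m(x_1)\ge w_R(x)$. Hence $|\phi|/m\lesssim\jb x^{1+\mu/2}w_R$, uniformly in $R$. Pairing \eqref{sector} with $\phi v$ and taking imaginary parts, we get
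\[
c_0\|mv\|^2\lesssim R|\Im z|\|u\|^2+|\langle f,\chi_\ell(D)\phi v\rangle|+\|\jb x^{1+\mu/2}w_RT_{\chi_\ell}u\|\,\|mv\|.
\]
We have $|\Im z|\|u\|^2=|\Im\langle f,u\rangle|$. Since $(1-\Pi)\chi_\ell(D)=0$, we also have $\|\chi_\ell(D)\phi v\|_X\lesssim R\|u\|_X$. Using \eqref{T} with $w=\jb x^{-\mu/2}w_R$, we obtain
\[
\|w_R\chi_\ell(D)u\|^2\lesssim R\|f\|_{X^*}\|u\|_X+\|\jb x^{-\mu/2}w_Ru\|^2+\cN(u)^2.
\]

\emph{Step 3: an estimate with a compact error.} Add these bounds to the square of \eqref{ell}, noting that $1-\Pi=(1-\Pi)(\chi_-+\chi_+)(D)$ and $\jb x^{-1-\mu}\lesssim\jb x^{-\mu/2}w_R$. We absorb the errors by \eqref{N} with $w=w_R$ and small $\ep$, and by
\[
\|\jb x^{-\mu/2}w_Ru\|^2\le r_0^{-\mu}\|w_Ru\|^2+\|u\|^2_{L^2(|x|<r_0)}
\]
with large $r_0$. The result is
\begin{equation}\label{AP}
\|w_Ru\|^2+\|(1-\Pi)u\|^2_{\cH^\sigma}\le C\big(R\|f\|_{X^*}\|u\|_X+\|f\|_{X^*}^2+\|u\|^2_{L^2(|x|<r_0)}\big),
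\end{equation}
where $C$ and $r_0$ are independent of $R\ge R_0$. Dividing by $R$ and taking the supremum gives
\begin{equation}\label{AP2}
\|u\|_X\lesssim\|f\|_{X^*}+\|u\|_{L^2(|x|<r_0)}.
\end{equation}

\emph{Step 4: removal of the error.} Suppose the proposition fails. Then there are $\widetilde V_k\in\Omega(V)$, $z_k$ in the rectangle, and $u_k\in\cH^\sigma$ with
\[
\|u_k\|_X=1,\qquad \|(H_{\widetilde V_k}-z_k)u_k\|_{X^*}\to0.
\]
The $u_k$ are bounded in $\cH^\sigma_{\rm loc}$ and in $\jb x^\theta L^2$. Along a subsequence, $\widetilde V_k\to\widetilde V\in\Omega(V)$, $z_k\to E$, and $\|\jb x^{-1}(u_k-u)\|\to0$. By \eqref{AP2}, $u\ne0$.

Let $k\to\infty$ and then $R\to\infty$ in \eqref{AP}. This shows that $u\in L^2$ and $(1-\Pi)u\in\cH^\sigma$, so $u\in\cH^\sigma$. For $\varphi\in C_0^\infty(\R^n\setminus\{0\})$ we have $H_0\varphi=O(\jb x^{-n-2\sigma})$, so $\jb xH_0\varphi\in L^2$. We can therefore pass to the limit in the equation tested against $\varphi$. This gives $H_{\widetilde V}u=Eu$ with $\Re E\ge1/4$, which contradicts (a).
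\end{proof}

\subsection{Necessity of the spectral condition}

\begin{proof}[Proof that {\rm(b)} and {\rm(c)} each imply {\rm(a)}]
Let $V_{\lambda_k}\to\widetilde V$ and $H_k=H_{V_{\lambda_k}}$. For $f\in L^2$ and $z\notin\R$, the sequence $(H_k-z)^{-1}f$ is bounded in $\cH^\sigma$. By Rellich's theorem, any weak limit $u$ solves $(H_{\widetilde V}-z)u=f$ when tested against $C_0^\infty(\R^n\setminus\{0\})$. Thus $H_k\to H_{\widetilde V}$ in the weak, and hence in the strong, resolvent sense.

Suppose $H_{\widetilde V}\varphi=E\varphi$ with $\|\varphi\|=1$. Choose $g$ with $\hat g\in C_0^\infty(\R^n\setminus\{0\})$ and $\langle\varphi,g\rangle\ne0$. Both (b) and (c) are scale invariant.

Under (b), $|\langle(H_k-z)^{-1}g,g\rangle|\le C$ uniformly in $k$ and $z$, so the same holds for $H_{\widetilde V}$. This is impossible, because $\Im\langle(H_{\widetilde V}-E-i\ep)^{-1}g,g\rangle\ge|\langle\varphi,g\rangle|^2/\ep$.

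Under (c), $\langle e^{-itH_k}\varphi,g\rangle$ is bounded in $L^p(\R_t)$. It converges pointwise to $e^{-itE}\langle\varphi,g\rangle$, which contradicts Fatou's lemma.
\end{proof}

\section{Strichartz estimates}\label{s3}

For a self-adjoint operator $L$ and $\ep\ge0$, put
\[
\Gamma^\ep_LF(t)=\int_{-\infty}^te^{-(t-t')(iL+\ep)}F(t')\,dt'.
\]
For each $\ell$, let $\tilde\chi\in C_0^\infty(B(\xi_\ell,r))$ be real and equal to $1$ on $B(\xi_\ell,3r/4)$.

\begin{proposition}\label{model}
For admissible $(p,q)$ and $(\tilde p,\tilde q)$, uniformly in $\ep\ge0$,
\[
\|\tilde\chi(D)\Gamma^\ep_h\tilde\chi(D)F\|_{L^p_tL^q_x}\lesssim\min\big\{\|F\|_{L^{\tilde p'}_tL^{\tilde q'}_x},\ \|\jb x^\theta F\|_{L^2_tL^2_x}\big\}.
\]
\end{proposition}

We first use this proposition to complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of \eqref{Str} under {\rm(a)}]
Assume for now that $p,\tilde p<\infty$. Write $\|u\|_{\sS}=\||D|^{s(p,q)}u\|_{L^p_tL^q_x}$. Define $\widetilde\sS$ in the same way from $(\tilde p,\tilde q)$, so that the norm of $F$ in \eqref{Str} is the dual norm $\|F\|_{\widetilde\sS^*}$.

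\emph{Step 1: unit energy.} In this step $V$ stands for any element of $\Omega(V)$, and all functions have temporal Fourier support in $\{1/2\le|E|\le2\}$. Let $F\in L^2_t\cH^{-\sigma}$, $\ep>0$ and $u=\Gamma_H^\ep F$. We show that
\begin{equation}\label{unit}
\|u\|_\sS\lesssim\|F\|_{\widetilde\sS^*}
\end{equation}
uniformly in $\ep$ and in the potential. The operator $\Gamma^\ep_H$ acts on the mode $e^{-itE}$ as $-i(H-E-i\ep)^{-1}$, so $u\in L^2_t\cH^\sigma$.

Sobolev's inequality gives $\||D|^{s(p,q)}g\|_{L^q}\lesssim\||D|^{2\sigma/p}g\|\lesssim\|g\|_{\cH^\sigma}$. By Bernstein's inequality in $t$, and by duality,
\[
\|g\|_\sS\lesssim\|g\|_{L^2_t\cH^\sigma},\qquad\|F\|_{L^2_t\cH^{-\sigma}}\lesssim\|F\|_{\widetilde\sS^*}.
\]
We use \eqref{ell} and \eqref{N} for $E>0$, and the bound $\cH^{-\sigma}\to\cH^\sigma$ on the resolvent for $E<0$. Plancherel's theorem then gives
\[
\|\chi_\pm(D)u\|_\sS\lesssim\|F\|_{L^2_t\cH^{-\sigma}}+\|u\|_{L^2_tZ}.
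\]

By \eqref{sector}, $\chi_\ell(D)u=\Gamma_h^\ep g$ with $g=\chi_\ell(D)F-iT_{\chi_\ell}u$. Since $\widehat W$ is supported in $B(0,r/4)$, both $g$ and $\chi_\ell(D)u$ are unchanged by $\tilde\chi(D)$. Lemma \ref{short} with $w=\jb x^{-\theta}$ gives $\|\jb x^\theta T_{\chi_\ell}u\|\lesssim\|u\|_Z$. Also $\|\jb x^\theta\chi_\ell(D)f\|\lesssim\|f\|_{Z^*}$, by duality from \eqref{temp} and $(1-\Pi)\chi_\ell(D)=0$. The powers of $|D|$ are harmless on the support of $\chi_\ell$. Applying Proposition \ref{model} to the two terms of $g$ and summing over the partition, we find
\begin{equation}\label{both}
\|u\|_\sS\lesssim\|u\|_{L^2_tZ}+\min\big\{\|F\|_{\widetilde\sS^*},\ \|F\|_{L^2_tZ^*}\big\}.
\end{equation}

The norm of $Z$ is Hilbertian, so Proposition \ref{LAP} and Plancherel's theorem give $\|u\|_{L^2_tZ}\lesssim\|F\|_{L^2_tZ^*}$. Hence \eqref{both} shows that $\Gamma_H^\ep$ is bounded from $L^2_tZ^*$ to $\sS$, and likewise to $\widetilde\sS$. The same is true of $(\Gamma_H^\ep)^*$, which is conjugate to $\Gamma_H^\ep$ under $F(t,x)\mapsto\overline{F(-t,x)}$. By duality, $\|u\|_{L^2_tZ}\lesssim\|F\|_{\widetilde\sS^*}$. Inserting this in \eqref{both} proves \eqref{unit}.

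\emph{Step 2: summation over energies.} Let $\{\Delta_k\}_{k\in\mathbb Z}$ be a Littlewood--Paley decomposition in $t$. Mikhlin's multiplier theorem in $t$ holds in $L^p_tL^q_x$ for $1<p,q<\infty$ \cite{BCP}. With the inequalities of Khintchine and Minkowski, it gives
\[
\|u\|_\sS^2\lesssim\sum_k\|\Delta_ku\|_\sS^2,\qquad\sum_k\|\Delta_kF\|^2_{\widetilde\sS^*}\lesssim\|F\|^2_{\widetilde\sS^*},
\]
since $2\le p,q,\tilde p,\tilde q<\infty$. The operators $\Delta_k$ commute with $\Gamma^\ep_H$. The bound \eqref{unit} is scale invariant and uniform in $\ep$ and over $\Omega(V)$, so it applies to every $\Delta_kF$. Thus \eqref{unit} holds for $F\in L^2_tL^2_x$ with no restriction on the temporal frequencies.

Let $\ep\to0$, for $F$ compactly supported in time. By Fatou's lemma and density, $\Gamma_H^0$ is bounded from $\widetilde\sS^*$ to $\sS$. Together with time reversal, this is \eqref{Str} for $\psi_0=0$.

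\emph{Step 3: the remaining cases.} We have
\[
\Big\|\int e^{itH}F(t)\,dt\Big\|^2=2\Re\int\langle\Gamma_H^0F,F\rangle\,dt\lesssim\|F\|_{\sS^*}^2.
\]
By duality, $\|e^{-itH}\psi_0\|_\sS\lesssim\|\psi_0\|$. The cases $p=\infty$ or $\tilde p=\infty$ follow from these two bounds, unitarity and Minkowski's inequality.
\end{proof}

We turn to Proposition \ref{model}. The derivatives of $W$ and $\nabla P$ are all bounded, so $e^{-ith}$ preserves the Schwartz space. Put $U(t)=\tilde\chi(D)e^{-ith}$.

\begin{lemma}\label{prop}
The following hold uniformly in $a\in\R$.
\begin{itemize}
\item[(1)] $\|\one_{|x_1-a|<1}U(t)f\|_{L^2_tL^2_x}\lesssim\|f\|$.
\item[(2)] For each $N$ there is a temperate weight $w$ on $\R$, with $w\lesssim1$ on $[-1,\infty)$ and $w(y)\gtrsim\jb y^N$ on $(-\infty,1]$, such that
\[
\|w(x_1-a-c_0t)e^{-ith}f\|\le\|w(x_1-a)f\|,\qquad t\ge0.
\]
\item[(3)] If $t\ge t'$ and $r_1\le2\le r_2$, then
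\[
\|\one_{x_1<a+1}U(t)U(t')^*\one_{x_1>a-1}\|_{L^{r_1}\to L^{r_2}}=O(\jb{t-t'}^{-\infty}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=e^{-ith}f$. For (1), use Lemma \ref{comm} with $m(y)=(1+|y-a|/R)^{-1}$. Then $\phi$ is bounded and $\frac d{dt}\langle\phi u,u\rangle\ge c_0\|mu\|^2$. Integrate in $t$ and use \eqref{temp}.

For (2), take $m(y)=(1+|y|/R)^{-(N+1)\operatorname{sgn}y}$ and $-\phi(y)=w(y)^2=\int_y^\infty m^2$. Lemma \ref{comm} gives $\frac d{dt}\langle\phi(x_1-a-c_0t)u,u\rangle\ge0$. Finally, (3) follows from (2) and \eqref{temp}.
\end{proof}

\begin{lemma}\label{disp}
The kernel $K_t(x,y)$ of $\tilde\chi(D)e^{-ith}\tilde\chi(D)$ satisfies $|K_t(x,y)|\lesssim\jb t^{-d/2}$ whenever $x_1y_1\ge0$.
\end{lemma}

This lemma is proved in Section \ref{s4}.

\begin{proof}[Proof of Proposition \ref{model}]
The function $e^{-\ep|t|}$ is an average of the characters $e^{i\lambda t}$, so we may take $\ep=0$. Let $\Gamma_{\rm ret}$, $\Gamma_{\rm adv}$ and $\Gamma_{\rm all}$ map $F$ to $\int U(t)U(t')^*F(t')dt'$, the integral being over $t'<t$, $t'>t$ and $\R$ respectively. We must bound $\Gamma_{\rm ret}$.

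By Lemma \ref{disp}, the bounded families $U_\pm(t)=\one_{\pm x_1>0}U(t)$ satisfy
\[
\|U_\pm(t)U_\pm(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}.
\]
The theorem of Keel and Tao \cite[Theorem 1.2]{KT} then states that $U_\pm$ map $L^2$ to $L^p_tL^q_x$, and that $\one_{\pm x_1>0}\Gamma_{\rm ret}\one_{\pm x_1>0}$ (equal signs) map $L^{\tilde p'}_tL^{\tilde q'}_x$ to $L^p_tL^q_x$. Hence $\Gamma_{\rm all}$ is bounded from $L^{\tilde p'}_tL^{\tilde q'}_x$ to $L^p_tL^q_x$. By Lemma \ref{prop}(1), $\Gamma_{\rm all}\one_{|x_1-a|<1}$ is bounded from $L^2_tL^2_x$ to $L^p_tL^q_x$.

By Lemma \ref{prop}(3), its adjoint, and Young's inequality in $t$, the operators
\[
\one_{x_1<a+1}\Gamma_{\rm ret}\one_{x_1>a-1}\qquad\text{and}\qquad\one_{x_1>a-1}\Gamma_{\rm adv}\one_{x_1<a+1}
\]
map both $L^{\tilde p'}_tL^{\tilde q'}_x$ and $L^2_tL^2_x$ to $L^p_tL^q_x$. Take $a=0$ and use $\Gamma_{\rm ret}=\Gamma_{\rm all}-\Gamma_{\rm adv}$. This bounds the two remaining blocks $\one_{\pm x_1>0}\Gamma_{\rm ret}\one_{\mp x_1>0}$ and proves the first estimate.

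If $F$ is supported in $\{|x_1-a|<1\}$, write
\[
\Gamma_{\rm ret}F=\one_{x_1<a}\Gamma_{\rm ret}F+\one_{x_1>a}(\Gamma_{\rm all}-\Gamma_{\rm adv})F.
\]
The same bounds give $\|\Gamma_{\rm ret}F\|_{L^p_tL^q_x}\lesssim\|F\|_{L^2_tL^2_x}$. Since $\theta>1/2$, summation over the slabs with $a\in2\mathbb Z$ proves the second estimate.
\end{proof}

\section{Dispersive estimates for the model operators}\label{s4}

\begin{proof}[Proof of Lemma \ref{disp}]
We have $K_t(x,y)=\overline{K_{-t}(y,x)}$. Moreover, the map $f\mapsto\overline{f(-\,\cdot)}$ commutes with $P(D)$ and $\tilde\chi(D)$, reverses time, and replaces $W$ by $W(-\,\cdot)$, which obeys the same bounds. So it suffices to treat $t\ge0$ and $y_1\ge0$, with $x$ arbitrary.

Put $\tau=1+t$ and $\kappa=1-\theta$, so that $\kappa<1/2<\theta$. Let $u(t)=e^{-ith}u_0$, where $\hat u_0=e^{-iy\cdot\xi}\tilde\chi$. Then $K_t(\cdot,y)=\tilde\chi(D)u(t)$.

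\emph{Step 1: a time-dependent potential.} Let $W^t$ be the sum of the $W_j$ with $j\ge J$ and $2^j\ge c_0\tau/8$. It is piecewise constant in $t$. Then
\[
i\partial_tu=(P(D)+W^t)u+\mathcal E,\qquad\mathcal E=(W-W^t)u.
\]
On $\{x_1\ge c_0\tau/2\}$ we have $W-W^t=O(\tau^{-\infty})$ by \eqref{Wj}. On the complement, the $L^2$ norm of $u$ is $O(\tau^{-\infty})$ by Lemma \ref{prop}(2) with $a=y_1\ge0$. Thus $\|\mathcal E\|=O(\tau^{-\infty})$.

All iterated commutators of $h$ with the coordinates $x_j$ are bounded, so $\|\jb{x-y}^Nu\|\lesssim\tau^N$. By the Cauchy--Schwarz inequality, $\|\jb{x-y}^N\mathcal E\|=O(\tau^{-\infty})$ for every $N$.

We now translate $y$ to the origin. From here on we use only this bound on $\mathcal E$ and the translation-invariant properties
\begin{equation}\label{Wt}
\|\partial^\alpha W^t\|_{L^\infty}\le C_\alpha\ep_0\tau^{-\mu_{|\alpha|}},\qquad\operatorname{supp}\widehat{W^t}\subset\{|\eta|\le C\tau^{-\theta}\}.
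\end{equation}

\emph{Step 2: the phase.} Consider the flow
\[
\dot x=\nabla P(\xi),\qquad\dot\xi=-\nabla W^t(x),\qquad x(0)=0,\quad\xi(0)=\eta.
\]
By \eqref{Wt}, $\xi(t)=\eta+O(\ep_0)$ and $\|\nabla^2W^t\|_{L^\infty}\lesssim\ep_0\tau^{-2-\mu}$. The linearized equations give
\[
|\partial_\eta x(t)|\lesssim t\sup_{[0,t]}|\partial_\eta\xi|,\qquad|\partial_\eta\xi(t)-I|\lesssim\ep_0\sup_{[0,t]}|\partial_\eta\xi|.
\]
For small $\ep_0$ it follows that $\partial_\eta\xi=I+O(\ep_0)$, so $\eta\mapsto\xi(t)$ is a diffeomorphism of $\R^n$. The method of characteristics yields a global solution of
\[
\partial_tS=P(\xi)+W^t(\nabla S),\qquad S(0,\xi)=0,
\]
with $\nabla S(t,\xi(t))=x(t)$. In particular $|\nabla S|\lesssim t$, and
\begin{equation}\label{Hess}
\nabla^2S=\partial_\eta x\,(\partial_\eta\xi)^{-1}=t\big(\nabla^2P(\xi)+O(\ep_0)\big).
\end{equation}

We claim that
\begin{equation}\label{S}
|\partial^\alpha S|\lesssim\tau^{1+(|\alpha|-2)\kappa}=\tau^{\theta+(|\alpha|-1)\kappa},\qquad|\alpha|\ge2.
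\end{equation}
For $|\alpha|=2$ this follows from \eqref{Hess}. Let $\mathcal D=\partial_t-(\nabla W^t)(\nabla S)\cdot\nabla_\xi$, which is the derivative along the curves $\xi(t)$. For $|\alpha|=l\ge3$, the expression $\mathcal D\partial^\alpha S-\partial^\alpha P$ is a sum of terms
\[
(\nabla^kW^t)(\nabla S)[\partial^{\beta_1}\nabla S,\dots,\partial^{\beta_k}\nabla S],\qquad k\ge2,\quad|\beta_i|\ge1,\quad\textstyle\sum_i|\beta_i|=l.
\]
The terms containing derivatives of $S$ of order $l$ have $k=2$. They are linear in these derivatives, with coefficients $O(\tau^{-1-\mu})$. By induction, the other terms are $O(\tau^{-1-k\theta}\tau^{k\theta+l\kappa})=O(\tau^{l\kappa-1})$. Gronwall's inequality gives $|\partial^\alpha S|\lesssim\tau+\tau^{l\kappa}$. Since $2\kappa<1$, this proves \eqref{S}.

\emph{Step 3: the equation for the amplitude.} Put $b=e^{iS}\hat u$, and define $g$ by $\hat g=b$. For a symbol $c(x,\xi)$ let
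\[
\operatorname{Op}(c)b(\xi)=\int e^{-ix\cdot\xi}c(x,\xi)g(x)\,dx.
\]
Then $\operatorname{Op}(x_jc)b=i\operatorname{Op}(c)\partial_jb$. We write $c\in\Sigma(L)$ if
\[
|\partial_x^\beta\partial_\xi^\alpha c|\le C_{\alpha,\beta}L\tau^{-\theta|\beta|+\kappa|\alpha|}\qquad\text{for all }\alpha,\beta.
\]
The Calder\'on--Vaillancourt theorem \cite{CV} states that symbols with bounded derivatives of all orders give $L^2$-bounded operators. Since $\kappa<\theta$, a rescaling shows that $\|\operatorname{Op}(c)\|_{L^2\to L^2}\lesssim L$ for $c\in\Sigma(L)$. By \eqref{Wt}, \eqref{S} and the chain rule,
\begin{equation}\label{W2}
(\nabla^2W^t)(\lambda x+\nabla S(\xi)-z)\in\Sigma(\tau^{-1-2\theta})\quad\text{uniformly in }0\le\lambda\le1,\ z\in\R^n.
\end{equation}

The equation for $u$ becomes
\[
i\partial_tb=\operatorname{Op}(a)b+e^{iS}\hat{\mathcal E},
\]
where $\operatorname{Op}(a)=e^{iS}W^t(i\nabla_\xi)e^{-iS}-W^t(\nabla S)$ is bounded and self-adjoint. Its symbol is
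\[
a(x,\xi)=(2\pi)^{-n}\int\widehat{W^t}(\eta)e^{i(x+\nabla S(\xi))\cdot\eta}e^{i\Theta(\xi,\eta)}d\eta-W^t(\nabla S(\xi)),
\]
with $\Theta=S(\xi)-S(\xi-\eta)-\eta\cdot\nabla S(\xi)$.

By Taylor's formula and \eqref{S}, $\Theta=\sum\eta_j\eta_k\Theta_{jk}$ with $|\partial^\alpha_\xi\partial^\beta_\eta\Theta_{jk}|\lesssim\tau^{1+\kappa|\alpha|+\kappa|\beta|}$. Thus $e^{i\Theta}=1+\sum\eta_j\eta_ke_{jk}$, where $e_{jk}=i\Theta_{jk}\int_0^1e^{i\lambda\Theta}d\lambda$. Since $2\theta>1$,
\[
|\partial_\xi^\alpha\partial_\eta^\beta e_{jk}|\lesssim\tau^{1+\kappa|\alpha|+\theta|\beta|}\qquad\text{for }|\eta|\lesssim\tau^{-\theta}.
\]
Multiply $e_{jk}$ by a cutoff at scale $\tau^{-\theta}$ that equals $1$ near the support of $\widehat{W^t}$. Let $\check e_{jk}(\xi,z)$ be the inverse Fourier transform of the product in $\eta$. Then $\|\partial_\xi^\alpha\check e_{jk}\|_{L^1_z}\lesssim\tau^{1+\kappa|\alpha|}$. By \eqref{W2},
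\begin{equation}\label{a}
\begin{gathered}
a=W^t(x+\nabla S)-W^t(\nabla S)+a_0,\\
a_0=-\sum_{j,k}\int(\partial_j\partial_kW^t)(x+\nabla S-z)\,\check e_{jk}(\xi,z)\,dz\in\Sigma(\tau^{-2\theta}).
\end{gathered}
\end{equation}

\emph{Step 4: weighted $L^2$ bounds.} Write $a-a_0=x\cdot\int_0^1(\nabla W^t)(\lambda x+\nabla S)\,d\lambda$. For $\beta\ne0$, \eqref{S}, \eqref{W2} and \eqref{a} show that
\[
\partial_\xi^\beta a=\sum_jx_jc_{j,\beta}+c_\beta,\qquad c_{j,\beta}\in\Sigma(\tau^{-1-\theta+\kappa|\beta|}),\quad c_\beta\in\Sigma(\tau^{-2\theta+\kappa|\beta|}).
\]
Let $M_N=\sum_{|\alpha|\le N}\tau^{-\kappa|\alpha|}\|\partial^\alpha b\|$, and note that $-1-\theta+\kappa=-2\theta$. For $|\alpha|\le N$, Leibniz's rule gives
\[
\|[\partial^\alpha,\operatorname{Op}(a)]b\|\lesssim\sum_{0\ne\beta\le\alpha}\|\operatorname{Op}(\partial_\xi^\beta a)\partial^{\alpha-\beta}b\|\lesssim\tau^{\kappa|\alpha|-2\theta}M_N.
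\]
Since $\operatorname{Op}(a)$ is self-adjoint, $M_N'\lesssim\tau^{-2\theta}M_N+\tau^{-2}$. Hence $M_N\lesssim1$, that is, $\|\jb x^Ng\|\lesssim\tau^{\kappa N}$ for every $N$. As $\kappa<1/2$, it follows that
\begin{equation}\label{tail}
\|\jb x^Ng\|_{L^1(|x|\ge\sqrt\tau)}=O(\tau^{-\infty})\qquad\text{for every }N.
\end{equation}

\emph{Step 5: pointwise bounds.} Suppose that $|c(x)|\lesssim L\jb x^N$ on $\R^n$, and that $|\partial^\beta c|\lesssim L\tau^{-|\beta|/2}$ for $|x|\le2\sqrt\tau$ and all $\beta$. The Fourier transform of $c\,\rho(x/\sqrt\tau)$ has $L^1$ norm $O(L)$. With \eqref{tail}, this gives
\begin{equation}\label{Linf}
\|\widehat{cg}\|_{L^\infty}\lesssim L(\|b\|_{L^\infty}+1).
\end{equation}
For fixed $\xi$, Taylor's formula, \eqref{W2} and \eqref{a} show that $c=a-x\cdot(\nabla W^t)(\nabla S)$ satisfies these hypotheses with $L=\tau^{-2\theta}$. Also $\|\hat{\mathcal E}\|_{L^\infty}=O(\tau^{-\infty})$. The equation for $b$ therefore gives
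\[
|\mathcal Db|\lesssim\tau^{-2\theta}(\|b\|_{L^\infty}+1).
\]
By Gronwall's inequality along the characteristics, $\|b\|_{L^\infty}\lesssim1$. Now \eqref{Linf} with $c=x^\alpha$ gives $|\partial^\alpha b|\lesssim\tau^{|\alpha|/2}$.

\emph{Step 6: stationary phase.} We have
\[
K_t=(2\pi)^{-n}\int e^{i(x\cdot\xi-S)}\tilde\chi\,b\,d\xi,
\]
and we may assume $t\ge1$. If $d=n-1$, freeze $\xi_1$. Substitute $\xi''=\zeta/\sqrt t$, and call the resulting phase $\Psi(\zeta)$. All $\zeta$-derivatives of the amplitude are bounded by Step 5. The derivatives of $\Psi$ of order at least two are bounded by \eqref{S}.

By \eqref{P} and \eqref{Hess}, for small $\ep_0$ we have $|\Lambda^{-1}\nabla^2\Psi+I|\le1/2$ on a ball $\mathcal B\subset\R^d$ containing the support of the amplitude. So $\nabla\Psi$ is bi-Lipschitz on $\mathcal B$, uniformly in the parameters. Integrating by parts with $\jb{\nabla\Psi}^{-2}(1-i\nabla\Psi\cdot\nabla)$, we bound the integral in $\xi''$ by
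\[
Ct^{-d/2}\int_{\mathcal B}\jb{\nabla\Psi}^{-d-1}d\zeta\lesssim t^{-d/2}.
\]
Since $\xi_1$ ranges over a bounded interval, the lemma follows.
\end{proof}

\section{Optimality of the regularity condition}\label{s5}

In this section $s=s(p,q)$. If \eqref{Str} holds with $F=0$, then Duhamel's formula and Minkowski's inequality give, on every interval $I=[t_0,t_1]$,
\begin{equation}\label{quasi}
\||D|^su\|_{L^p(I;L^q)}\lesssim\|u(t_0)\|+\|(i\partial_t-H)u\|_{L^1(I;L^2)}.
\end{equation}
We construct approximate solutions that violate \eqref{quasi}.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(1)}]
Consider the operator
\[
h_\infty=\sigma(2\sigma-1)D_{y_1}^2+\big(\sigma|D_{y'}|^2+a|y'|^\nu\big).
\]
The operator in parentheses is essentially self-adjoint on $C_0^\infty(\R^{n-1})$ and has compact resolvent. The product of its ground state with a Gaussian in $y_1$ evolves under $h_\infty$ with $L^q$ norm $\gtrsim\jb\tau^{-(1/2-1/q)}=\jb\tau^{-2/(np)}$.

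Fix $T>1$. Approximate the ground state in the graph norm, and cut off the Gaussian solution far from the origin. This gives $v\in C_0^\infty([0,T]\times\R^n)$ such that
\[
\|v(0)\|+\|(i\partial_\tau-h_\infty)v\|_{L^1([0,T];L^2)}\le C,\qquad\|v(\tau)\|_{L^q}\ge C^{-1}\jb\tau^{-2/(np)},
\]
with $C$ independent of $T$.

For large $\lambda$, put $L=\lambda^{(2+\nu)/(2\sigma+\nu)}$. The condition $\nu<2-4\sigma$ says exactly that $L/\lambda^2\to\infty$. Define
\[
u(t,x)=\lambda^{-n/2}e^{i(x_1-t)}v(\tau,y),\qquad\tau=t/\lambda^2,\quad y=(x-(L+2\sigma t)e_1)/\lambda.
\]
In these variables, $\lambda^2(i\partial_t-H)$ acts on $v$ as
\[
i\partial_\tau-\lambda^2\big(|e_1+D_y/\lambda|^{2\sigma}-1-2\sigma D_{y_1}/\lambda\big)-\lambda^2V.
\]
The symbol of the middle term is $O(|\eta|^2)$ uniformly in $\lambda$, and tends to $\sigma(2\sigma-1)\eta_1^2+\sigma|\eta'|^2$. On the support of $v$ we have $|x|/L\to1$, so $\lambda^2V\to a|y'|^\nu$ uniformly. Hence, with $I=[0,T\lambda^2]$, the right side of \eqref{quasi} is at most $C+1$ for large $\lambda$.

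The left side equals $\||e_1+D_y/\lambda|^sv\|_{L^p([0,T];L^q)}$. Test against functions with compactly supported Fourier transform in $y$. This shows that its lower limit is at least
\[
\|v\|_{L^p([0,T];L^q)}\ge C^{-1}\Big(\int_0^T\jb\tau^{-2/n}d\tau\Big)^{1/p}.
\]
This is unbounded as $T\to\infty$, which contradicts \eqref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(2)}]
\emph{Step 1: an embedded eigenvalue in one dimension.} The function $\varphi(\zeta)=|\zeta|^{1/2}J_{-1/4}(\zeta^2/4)$ is smooth and even, $\varphi(0)\ne0$, and $\varphi''+\zeta^2\varphi/4=0$. By the asymptotics of Bessel functions, $\varphi=O(\jb\zeta^{-1/2})$ and $\varphi'=O(\jb\zeta^{1/2})$. Moreover $G(\zeta)=\int_0^\zeta\varphi^2$ satisfies $\jb G\gtrsim\log\jb\zeta$. Put
\[
f=-K\jb G,\qquad\psi=\varphi e^f,\qquad Y=f'\varphi'/\varphi+(f''+f'^2)/2.
\]
Since $f'=-KG\jb G^{-1}\varphi^2$, the function $Y$ is smooth, even and bounded. Fix $K$ so large that $\jb\zeta^2\psi^{(j)}\in L^2$ for $j\le2$. Define
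\[
\mathcal L_k=-\frac1{2k}\partial_\zeta^2-\frac k8\zeta^2+Y.
\]
Then $\mathcal L_1\psi=0$, and $\mathcal L_k=\mathcal L_1+(k-1)B+O((k-1)^2)\partial_\zeta^2$ with $B=\frac12\partial_\zeta^2-\frac18\zeta^2$.

Choose $\omega\in\R$ so that $(B-\omega)\psi\perp\psi$. Every even solution of $\mathcal L_1u=0$ is a multiple of $\psi$. Hence $\mathcal L_1$ maps the even test functions onto a dense subset of the even functions in $\psi^\perp$. Given $N\in\mathbb N$, we can therefore choose a real even $\varphi_N\in C_0^\infty$ with $\|\mathcal L_1\varphi_N+(B-\omega)\psi\|\le1/N$. For sufficiently small $\ep=\ep(N)$, the functions $\psi_k=\psi+(k-1)\varphi_N$ satisfy
\begin{equation}\label{psik}
\|(\mathcal L_k-\omega(k-1))\psi_k\|\le2\ep/N,\qquad|k-1|\le\ep.
\end{equation}

\emph{Step 2: the limiting equation.} For $\tau>0$ and $y=(y_2,\dots,y_n)$, let
\[
\mathcal Y=\frac1\tau\sum_{j=2}^nY\Big(\frac{y_j}{\sqrt\tau}\Big),\qquad
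v_k=\prod_{j=2}^n\tau^{-1/4-i\omega(k-1)}e^{iky_j^2/(4\tau)}\psi_k\Big(\frac{y_j}{\sqrt\tau}\Big).
\]
Then $|\mathcal Y|\lesssim1/\tau$. On each factor of $v_k$, the operator $i\partial_\tau+\frac1{2k}\partial_{y_j}^2-\tau^{-1}Y(y_j/\sqrt\tau)$ acts by replacing $\psi_k$ with $-\tau^{-1}(\mathcal L_k-\omega(k-1))\psi_k$.

Fix a nonzero $g\ge0$ in $C_0^\infty((-1,1))$ and set
\[
w(\tau,z,y)=\ep^{-1/2}\int e^{ikz}g\Big(\frac{k-1}\ep\Big)v_k(\tau,y)\,dk,\qquad T=e^{N/\ep}.
\]
By Plancherel's theorem in $z$ and \eqref{psik},
\begin{equation}\label{res}
\|w(1)\|+\Big\|\Big(i\partial_\tau-\frac{|D_y|^2}{2D_z}-\mathcal Y\Big)w\Big\|_{L^1([1,T];L^2)}\lesssim1+\frac\ep N\log T\lesssim1.
\end{equation}
Also $\Delta_yw$ and $zw$ are bounded in $L^2$ on $[1,T]$, with bounds depending on $N$.

For a small constant $c>0$, consider the region
\[
|y|\le c\sqrt\tau,\qquad\big|z+|y|^2/(4\tau)-(n-1)\omega\log\tau\big|\le c/\ep.
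\]
There the integrand defining $w$ has almost constant phase, so $|D_z^sw|\gtrsim\ep^{1/2}\tau^{-(n-1)/4}$. Hence $\|D_z^sw(\tau)\|_{L^q}\gtrsim\ep^{1/2-1/q}\tau^{-1/p}$. Since $n\ge3$,
\begin{equation}\label{big}
\|D_z^sw\|^p_{L^p([1,T];L^q)}\gtrsim\ep^{2/(n-1)}\log T\ge N.
\end{equation}

Write $w_N,T_N$ for these objects. Multiply $\mathcal Y$ by a cutoff with values in $[0,1]$ to obtain $\mathcal Y_N\in C_0^\infty((1/2,2T_N)\times\R^{n-1})$. If the cutoff equals $1$ on the product of $[1,T_N]$ with a large ball, then \eqref{res} remains true with $\mathcal Y_N$ in place of $\mathcal Y$.

\emph{Step 3: the potential.} We choose $L_N>4T_{N-1}L_{N-1}$ inductively, very large, and set
\[
V(x)=\sum_NL_N^{-1}\mathcal Y_N\Big(\frac{x_1}{L_N},\frac{x'}{\sqrt{L_N}}\Big),\qquad
u_N=L_N^{-(n-1)/4}w_N\Big(\frac t{L_N},x_1-t,\frac{x'}{\sqrt{L_N}}\Big).
\]
The summands lie in disjoint slabs, on which $|x'|\le x_1$ if the $L_N$ are large. So $V$ is smooth and $|V|\lesssim\jb x^{-1}$.

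For $\ell\le2$, applying $(x\cdot\nabla)^\ell$ to the $N$th summand gives a function of $L^n$ norm at most $C_NL_N^{-(n-1)/(2n)}$. We can thus make $(x\cdot\nabla)^\ell V$ as small as we wish in $L^n$. Sobolev's inequality then gives Assumption A.

Let $L=L_N\to\infty$ with $N$ fixed. In the variables $(\tau,z,y)$, the operator $L(i\partial_t-H)$ becomes
\[
i\partial_\tau-L\big(\sqrt{D_z^2+|D_y|^2/L}-D_z\big)-LV.
\]
On the Fourier support of $w_N$, the symbol of the middle term is at most $|\eta|^2/(2k)$ and converges to it. For $\tau\in[1,T_N]$ and $|z|\le L/4$ we have $LV=\mathcal Y_N(\tau+z/L,y)$. The region $|z|>L/4$ contributes $o(1)$, independently of the later choices, because $|V|\lesssim1$ and $zw_N\in L^2$. Finally, $s\le0$, so $(D_z^2+|D_y|^2/L)^{s/2}w_N\to D_z^sw_N$ in $L^2$.

Take $I=[L_N,T_NL_N]$ and $L_N$ large enough. For $u=u_N$, the right side of \eqref{quasi} is $O(1)$ by \eqref{res}. The left side is $\gtrsim N^{1/p}$ by \eqref{big} and weak lower semicontinuity. Letting $N\to\infty$ completes the proof.
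\end{proof}

\appendix
\section{Proof of Corollary \ref{virial}}\label{sA}

For $\lambda>0$, consider the form
\[
Q_\lambda(u)=\lambda^{2\sigma}\||D|^\sigma u\|^2+\int V(x/\lambda)|u|^2dx=Q_1\big(\lambda^{n/2}u(\lambda\,\cdot)\big).
\]
For $u\in C_0^\infty(\R^n\setminus\{0\})$, the hypothesis gives $\lambda\partial_\lambda Q_\lambda(u)\ge c\lambda^{2\sigma}\||D|^\sigma u\|^2$. By integration and density,
\begin{equation}\label{mono}
Q_\lambda(u)-Q_{\lambda'}(u)\ge\frac c{2\sigma}(\lambda^{2\sigma}-\lambda'^{2\sigma})\||D|^\sigma u\|^2,\qquad\lambda>\lambda',\quad u\in\cH^\sigma.
\end{equation}
By (B1), $Q_{\lambda'}(u)\to0$ as $\lambda'\to0$. This proves (B2). The inequality \eqref{mono} is preserved by dilations and weak-$*$ limits, so it holds throughout $\Omega(V)$. It therefore suffices to show that (B1), (B3) and \eqref{mono} exclude eigenvalues.

Suppose $H\varphi=E\varphi$, and let $1<\lambda<2$. Then $\varphi^\lambda=\varphi(\cdot/\lambda)$ is an eigenfunction for $Q_\lambda$ with the same eigenvalue. So $\varphi$ and $\varphi^\lambda$ are orthogonal for the positive form $B_\lambda=Q_\lambda-Q_1$. By \eqref{mono},
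\begin{equation}\label{low}
B_\lambda(\varphi-\varphi^\lambda)\ge B_\lambda(\varphi)\gtrsim(\lambda-1)\||D|^\sigma\varphi\|^2.
\end{equation}

Let $\nu'=\min(\nu,1)$ if $\sigma\le1/2$ and $\nu'=0$ otherwise, and let $\sigma'=\min(\sigma,1)$. Then $\nu'+2\sigma'>1$. By (B1) and (B3),
\[
B_\lambda(u)\lesssim(\lambda-1)\||D|^\sigma u\|^2+(\lambda-1)^{\nu'}\||x|^{-\sigma}u\|^2.
\]
We also have
\[
\||x|^{-\sigma}(\varphi-\varphi^\lambda)\|\lesssim(\lambda-1)^{\sigma'}\||D|^\sigma\varphi\|.
\]
For $\sigma\ge1$, this follows by differentiating in $\lambda$ and using $\||x|^{1-\sigma}\nabla\varphi\|\lesssim\||D|^\sigma\varphi\|$. The same argument gives the bound at order $1$ in every dimension. For $\sigma<1$, interpolate that bound with the trivial one at order $0$.

Since $\varphi^\lambda\to\varphi$ in $\cH^\sigma$, we conclude that $B_\lambda(\varphi-\varphi^\lambda)=o(\lambda-1)$ as $\lambda\searrow1$. By \eqref{low}, $\varphi=0$. \qed

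\end{document}
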